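\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Standing Assumptions}
\numberwithin{equation}{section}

\def\A{\EuScript{A}}
\def\B{\EuScript{B}}
\def\D{\EuScript{D}}
\def\RR{\EuScript{R}}
\def\SS{\mathcal{S}}
\def\LL{\mathcal{L}}
\def\F{\mathcal{F}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\dist{\operatorname{dist}}
\def\Id{\mathrm{Id}}
\def\loc{\mathrm{loc}}
\def\e{\epsilon}
\def\la{\lambda}
\def\QED{\hfill$\square$}

\begin{document}

\title[Measurable rigidity and classification of Hilbert cocycles]
{Measurable rigidity and classification of bounded Hilbert cocycles over hyperbolic systems}
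\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematical subject classification:} 37D20, 37A20, 37H05, 46L10}
\thanks{{\it Keywords:} Cocycle, measurable conjugacy, hyperbolic system, singular spectrum,
Murray--von Neumann dimension, Poincar\'e series}

\begin{abstract}
We solve the measurable cohomology problem for bounded H\"older cocycles of operators
on a separable Hilbert space over a hyperbolic system. Every such cocycle has a H\"older
invariant splitting into a singular and an absolutely continuous part. Measurable
conjugacies are H\"older on the first part, while the second is classified by a single
number, its Murray--von Neumann dimension. The measurable Liv\v{s}ic theorem holds for
the cocycle if and only if it is singular. For unitary cocycles and Gibbs measures this
is equivalent to divergence of Poincar\'e series formed from the periodic data.
For Banach cocycles we obtain H\"older continuity of measurable conjugacies from a weak
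recurrence condition, without compactness or fiber bunching.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

A theorem of A.~Liv\v{s}ic \cite{Liv} says that a measurable solution of the cohomological
equation for a H\"older function over a hyperbolic system agrees almost everywhere with a
H\"older one. Its non-commutative form asks whether a measurable conjugacy between two
H\"older cocycles must be H\"older. Positive answers were given for compact Lie groups in
\cite{PP} and for cocycles of bounded distortion in \cite{Sch}, while M.~Pollicott and
C.~Walkden \cite{PW} found a counterexample in $GL(2,\R)$. In finite dimensions it is enough
that one of the two cocycles is bounded, or uniformly quasiconformal. This was proved by
V.~Sadovskaya \cite{S15} when the other cocycle is fiber bunched, and by C.~Butler \cite{Bu}
in general. See \cite{D,KS} for extensions to cocycles with one Lyapunov exponent.

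In infinite dimensions the known results rely on compactness. Sadovskaya
\cite[Theorem 1.11]{S17} treated a fiber bunched Banach cocycle conjugate to one whose values
form a precompact set in the strong operator topology. R.~Zou and Y.~Cao \cite{ZC} removed
fiber bunching when the second cocycle is the identity. These hypotheses exclude even a
constant unitary operator with continuous spectrum. In this paper we find the exact condition
under which the theorem holds for a bounded cocycle on a Hilbert space, and we classify all
such cocycles up to measurable cohomology.

Let $V$ be a Banach space, $L(V)$ the algebra of its bounded operators, and $GL(V)$ the group
of invertible ones with the metric $d(A,B)=\|A-B\|+\|A^{-1}-B^{-1}\|$. An operator valued
function $C$ is called measurable if $x\mapsto C(x)v$ is measurable for each $v$. For
$GL(V)$-valued functions we require the same of $C^{-1}$.

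\begin{definition}
Let $f$ be a homeomorphism of $X$. A function $x\mapsto\A_x\in GL(V)$ generates the {\em cocycle}
$$
\A^0_x=\Id,\qquad \A^n_x=\A_{f^{n-1}x}\cdots\A_x,\qquad \A^{-n}_x=(\A^n_{f^{-n}x})^{-1},\quad n\in\N.
$$
The cocycle is {\em H\"older} or {\em measurable} if its generator is. It is {\em bounded} if
$\|\A^n_x\|$ is bounded in $x\in X$ and $n\in\Z$, and {\em uniformly quasiconformal} if
$Q_\A(x,n)=\|\A^n_x\|\cdot\|(\A^n_x)^{-1}\|$ is.
\end{definition}

\begin{assumptions}
Throughout, $(X,f)$ is a hyperbolic system with $X$ infinite, and $\mu$ is an ergodic invariant
probability measure with full support and local product structure, see Section \ref{base}.
The space $V$ is separable, and Hilbert spaces are complex. We fix $0<\beta\le1$, and H\"older
means $\beta$-H\"older in the operator norm. Statements about measurable objects hold
$\mu$-almost everywhere.
\end{assumptions}

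\begin{definition}
An {\em intertwiner} from $\B$ to $\A$ is a measurable field of bounded operators $C(x)$ such that
$$
C(fx)\circ\B_x=\A_x\circ C(x).
$$
An invertible intertwiner is a {\em conjugacy}, and if one exists the cocycles are
{\em measurably cohomologous}. A H\"older cocycle $\B$ is {\em rigid} if every conjugacy between
$\B$ and a H\"older cocycle agrees almost everywhere with a H\"older conjugacy.
\end{definition}

The first result explains why no bunching assumption appears below.

\begin{theorem}\label{bounded}
Let $C$ be a conjugacy between a H\"older Banach cocycle $\A$ and a measurable uniformly
quasiconformal cocycle $\B$. Then $\A$ is uniformly quasiconformal. If $\B$ is also H\"older
or bounded, then $\|C\|$ and $\|C^{-1}\|$ are essentially bounded. In particular, $\A$ is
bounded if $\B$ is.
\end{theorem}

Boundedness alone does not give rigidity. Let $\RR$ be the constant cocycle generated by the
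shift $(Ru)_n=u_{n+1}$ on $\ell^2(\Z)$. For any measurable $F\subset X$ the diagonal operators
\begin{equation}\label{Lambda}
(\Lambda_F(x)u)_n=\mathbf 1_F(f^nx)\,u_n
\end{equation}
intertwine $\RR$ with itself. So $\Id+\Lambda_F$ is a conjugacy which is no more regular than
$\mathbf 1_F$. We will show that on a Hilbert space this is the only obstruction.

Let $\RR^\infty=\RR\oplus\RR\oplus\cdots$, and let $e_{j,n}$, $j\in\N$, $n\in\Z$, be the standard
basis of its space. The next definition also applies to the restriction of a cocycle to a
measurable invariant field of closed subspaces.

\begin{definition}
A bounded Hilbert cocycle $\B$ is {\em singular} if the only intertwiner from $\B$ to $\RR$ is zero.
It is {\em absolutely continuous} if it is measurably cohomologous to the restriction of
$\RR^\infty$ to an invariant field of closed subspaces. If $\Pi(x)$ is the orthogonal projection
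onto this field, the {\em dimension} of $\B$ is
\begin{equation}\label{dim}
\sum_j\int_X\langle\Pi(x)e_{j,0},e_{j,0}\rangle\,d\mu\;\in[0,\infty].
\end{equation}
\end{definition}

The number \eqref{dim} is a Murray--von Neumann dimension, and it does not depend on the choice
of the field. The following is our main theorem.

\begin{theorem}\label{splitting}
Every bounded H\"older Hilbert cocycle $\B$ has a unique H\"older invariant splitting
$V=\SS_\B(x)\oplus\LL_\B(x)$ such that $\B|\SS_\B$ is singular and $\B|\LL_\B$ is absolutely continuous.

Let $\A$ be another such cocycle and let $C$ be an intertwiner from $\B$ to $\A$. Then $C$ maps
$\SS_\B$ to $\SS_\A$ and $\LL_\B$ to $\LL_\A$, and the restriction of $C$ to $\SS_\B$ agrees almost
everywhere with a H\"older one.
\end{theorem}

Here H\"older continuity refers to the projection $P(x)$ onto $\SS_\B(x)$ along $\LL_\B(x)$, and
to $C(x)P(x)$. We obtain a complete classification and a sharp form of the measurable
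Liv\v{s}ic theorem.

\begin{theorem}\label{classification}
Two bounded H\"older Hilbert cocycles are measurably cohomologous if and only if their singular
parts are H\"older cohomologous and their absolutely continuous parts have equal dimension.
\end{theorem}

\begin{theorem}\label{dichotomy}
For a bounded H\"older Hilbert cocycle $\B$ the following are equivalent.
\begin{itemize}
\item[(i)] $\B$ is singular.
\item[(ii)] $\B$ is rigid.
\item[(iii)] Every conjugacy between $\B$ and itself agrees almost everywhere with a function
that is continuous in the weak operator topology.
\item[(iv)] Every H\"older cocycle that is measurably cohomologous to $\B$ is continuously
cohomologous to $\B$.
\end{itemize}
If they hold, then $\B$ is H\"older cohomologous to a unitary cocycle.
\end{theorem}

By Theorem \ref{bounded}, these results apply to every H\"older cocycle that preserves a
measurable field of inner products, each equivalent to the given one.

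Next we give a criterion for singularity in terms of the periodic data. Let $X$ be a subshift of
finite type and let $\mu$ be the equilibrium state of a H\"older potential $\varphi$ of zero
pressure. Equilibrium states of the other hyperbolic systems reduce to this case by Markov coding,
since singularity is a measurable property. For $p,x\in X$ with $p_0=x_0$, let $[p,x]$ be the point
with the past of $p$ and the future of $x$. The holonomies of $\B$, recalled in
Section~\ref{holonomies}, give two ways to carry the fiber at $p$ to the fiber at $x$:
$$
H^+_p(x)=H^s_{[p,x],\,x}\circ H^u_{p,\,[p,x]},\qquad H^-_p(x)=H^u_{[x,p],\,x}\circ H^s_{p,\,[x,p]}.
$$
Both are the identity if $\B_x$ depends only on $x_0$. For $u,v\in V$ we form the {\em Poincar\'e series}
\begin{equation}\label{series}
\mathcal P_p(u,v)=\sum_{n\ge1}\;\sum_{q=f^nq,\;q_0=p_0}e^{S_n\varphi(q)}\,
\big|\langle\B^n_qH^+_p(q)u,\,H^-_p(q)v\rangle\big|^2,
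\end{equation}
where $S_n\varphi$ is the Birkhoff sum.

\begin{theorem}\label{periodic}
In this setting, a H\"older unitary cocycle is rigid if and only if $\mathcal P_p(u,v)=\infty$ for
all $p\in X$ and all $u,v\in V$ with $\langle u,v\rangle\ne0$.
\end{theorem}

This can be viewed as an operator version of the Hopf--Tsuji--Sullivan dichotomy \cite{Su}, with
rigidity in the role of conservativity. In two basic cases the answer is explicit.

\begin{corollary}\label{constant}
Let $\B$ be generated by a constant unitary operator $U$. Then $\SS_\B$ and $\LL_\B$ are the
singular and absolutely continuous spectral subspaces of $U$. The dimension of $\B|\LL_\B$ is the
integral of the multiplicity function of $U|\LL_\B$ against normalized Lebesgue measure on the
circle. In particular, $\B$ is rigid if and only if $U$ has purely singular spectrum.
\end{corollary}

For example, let $U$ be multiplication by $z$ on $L^2$ of the upper half circle. Then $U$ and $-U$
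generate measurably cohomologous cocycles, although their spectra are different.

\begin{corollary}\label{walk}
Let $\psi$ be a locally constant function from $X$ to a countable group $\Gamma$, and let $\B_x$ be
the left translation by $\psi(x)$ on $\ell^2(\Gamma)$. Then $\B$ is rigid if and only if the
extension $(x,\gamma)\mapsto(fx,\psi(x)\gamma)$ is conservative for the product of $\mu$ and the
counting measure. For the simple random walk on $\Z^d$ this happens if and only if $d\le2$.
\end{corollary}

Comparing the symmetric and a biased walk on $\Z$, we see that the same cocycle can be rigid for
one Bernoulli measure and not for another. For bounded cocycles in finite dimensions this is impossible.

Finally, we return to an arbitrary separable Banach space.

\begin{definition}
A cocycle $\B$ is {\em weakly recurrent} if the following holds both for $n\to+\infty$ and for
$n\to-\infty$: any weak$^*$ measurable $\xi:X\to V^*$ such that, for almost every $x$,
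\begin{equation}\label{fade}
\xi(f^nx)(\B^n_xv)=o(\|\B^n_x\|)\quad\text{for all }v\in V,
\end{equation}
is zero almost everywhere.
\end{definition}

\begin{theorem}\label{banach}
Every weakly recurrent, uniformly quasiconformal H\"older Banach cocycle is rigid.
\end{theorem}

A cocycle is weakly recurrent if the operators $\B^n_x/\|\B^n_x\|$ form a precompact subset of
$GL(V)$ in the strong operator topology, see Lemma \ref{recurrent}. Thus Theorem \ref{banach}
contains \cite[Theorem 1.11]{S17}, with fiber bunching removed, as well as the finite-dimensional
theorem for uniformly quasiconformal cocycles. We do not claim that weak recurrence is necessary.
Our necessary and sufficient conditions concern bounded cocycles on Hilbert spaces.

The earlier proofs compare a conjugacy at two points of a stable leaf at times when it is nearly
the same, and they need compactness to control the cocycle at those times. We instead expand the
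conjugacy in a martingale along the stable leaves. Its differences are translates of one operator
field, and their orthogonality produces an intertwiner to $\RR$. The use of such martingales goes
back to the theorem of Rokhlin and Sinai on Lebesgue spectrum \cite{RS}, and it also underlies
the invariance principle \cite{AV}. Lemma \ref{kato} adapts the positive commutator argument of
Putnam and Kato \cite{Pu,Ka}; similar potentials occur in the recurrence theory of quantum Markov
operators \cite{GK}. The proof of Theorem \ref{bounded} follows Butler's strategy \cite{Bu} of
placing an orbit segment with large growth between typical ones.

\section{Hyperbolic systems in the base}\label{base}

\subsection{Systems, measures, and coding}
By a {\em hyperbolic system} we mean a transitive Anosov diffeomorphism of a compact connected
manifold, a topologically mixing diffeomorphism of a locally maximal hyperbolic set, or a mixing
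subshift of finite type with a standard metric. We refer to \cite{Bo} for the facts below.
The letter $c$ denotes constants whose value may change. There is $\la>0$ such that
$$
\dist(f^nx,f^ny)\le c\,e^{-\la n}\dist(x,y)\quad\text{for }y\in W^s_\loc(x),\;n\ge0,
$$
and likewise for $W^u_\loc$ and $f^{-1}$. For nearby $x$ and $z$ the sets $W^u_\loc(x)$ and
$W^s_\loc(z)$ meet in one point, which lies within $c\dist(x,z)$ of both. This identifies a
neighborhood of each point with the product of a stable and an unstable plaque. The measure $\mu$
has {\em local product structure} if on such neighborhoods it is equivalent to a product measure.
Equilibrium states of H\"older potentials are examples. Since $\mu$ is ergodic with full support
and $X$ is infinite, $\mu$ has no atoms.

We fix a Markov partition of small diameter. Its boundary has measure zero, by ergodicity and full
support. So we identify almost every point $x$ with its itinerary $(x_i)_{i\in\Z}$ in a mixing
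subshift of finite type. We call $(x_i)_{i\ge0}$ the {\em future} and $(x_i)_{i\le0}$ the {\em past}
of $x$, and write $[w]=\{x: x_0\dots x_n=w\}$ for a word $w$. Apart from orbits that meet the
boundary, two points of a rectangle $[a]$ have the same future exactly when they lie on the same
local stable manifold, and similarly for the past. Points with itineraries that agree for
$|i|\le m$ are $c\,e^{-\la m}$ close. All cylinders have positive measure, and on each $[a]$ the
measure $\mu$ is equivalent to the product of the distributions of the past and of the future.

\subsection{Holonomies}\label{holonomies}
We set $\e=\beta\la/2$. The following estimate is standard. We include it because it is important
that only one of the two orbits is controlled.

\begin{lemma}\label{distortion}
Let $\A$ be H\"older and suppose that $Q_\A(x,n)\le Le^{\e n}$ for all $n\ge0$. Then for any
$y\in W^s_\loc(x)$ the operators $J_n=(\A^n_y)^{-1}\A^n_x$ satisfy
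$$
\|J_n^{\pm1}\|\le c(L)\quad\text{and}\quad\|J_{n+1}-J_n\|\le c(L)\,e^{-\e n}\dist(x,y)^\beta.
$$
\end{lemma}

\begin{proof}
We have $J_{n+1}=J_n(\Id+E^+_n)$ and $J_{n+1}^{-1}=(\Id+E^-_n)J_n^{-1}$, where
$$
E_n^\pm=(\A^n_x)^{-1}\big((\A_{f^ny}^{-1}\A_{f^nx})^{\pm1}-\Id\big)\A^n_x .
$$
The claim follows since $\|E^\pm_n\|\le cL\,e^{-\e n}\dist(x,y)^\beta$.
\end{proof}

Hence a uniformly quasiconformal H\"older cocycle has stable and unstable {\em holonomies}
$$
H^s_{x,y}=\lim_{n\to+\infty}(\A^n_y)^{-1}\A^n_x,\;\;y\in W^s(x),\qquad
H^u_{x,y}=\lim_{n\to-\infty}(\A^n_y)^{-1}\A^n_x,\;\;y\in W^u(x).
$$
We write $H^{\A,s}$ and $H^{\A,u}$ when the cocycle has to be specified. Both families satisfy
\begin{itemize}
\item[(H1)] $H_{x,x}=\Id$, $\;H_{y,z}H_{x,y}=H_{x,z}$, and $\A^n_yH_{x,y}=H_{f^nx,f^ny}\A^n_x$ for $n\in\Z$;
\item[(H2)] on local leaves, $\|H_{x,y}-\Id\|\le c\dist(x,y)^\beta$, and the $n$-th term of the limit
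is within $c\,e^{-\e|n|}$ of $H_{x,y}$.
\end{itemize}

We use the stable holonomy to remove the dependence of a cocycle on the past. For each symbol we
fix a reference past ending in it. Let $r(x)$ be the point with the future of $x$ and the reference
past of $x_0$. For two such cocycles and an intertwiner $C$ from $\B$ to $\A$ we put
\begin{equation}\label{gauge}
g_\B(x)=H^{\B,s}_{x,\,r(x)},\qquad\tilde\B_x=g_\B(fx)\,\B_x\,g_\B(x)^{-1},\qquad
\tilde C=g_\A\,C\,g_\B^{-1}.
\end{equation}
The functions $g_\B^{\pm1}$ are bounded, and $\tilde C$ intertwines $\tilde\B$ with $\tilde\A$. By (H1),
$\tilde\B_x=H^{\B,s}_{f(r(x)),\,r(fx)}\B_{r(x)}$, so it depends only on the future of $x$.
We call $C$ {\em $s$-invariant} if $\tilde C$ agrees almost everywhere with a function of the future.
Replacing $f$ by $f^{-1}$, we obtain the notion of {\em $u$-invariance}.

\subsection{From the leaves to H\"older continuity}
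The next lemma is the product structure argument used in \cite{S15,S17}.

\begin{lemma}\label{legs}
Let $Y$ be a set of full measure, and consider pairs $x,y\in Y$ that lie on a common local stable
or local unstable manifold.
\begin{itemize}
\item[(a)] If $\kappa:Y\to[0,\infty)$ satisfies $\kappa(y)\le c\,\kappa(x)$ for all such pairs,
then $\kappa$ is essentially bounded.
\item[(b)] If $C:Y\to L(V)$ satisfies $\|C(x)-C(y)\|\le c\dist(x,y)^\beta$ for all such pairs,
then $C$ agrees almost everywhere with a H\"older function.
\end{itemize}
\end{lemma}

\begin{proof}
We cover $X$ by finitely many open sets $O=O^s\times O^u$ on which $\mu$ is equivalent to a product
$\mu^s\times\mu^u$ of fully supported measures. Almost every $(s,u)\in O$ lies in $Y$ and has the
property that $(t,u)\in Y$ for $\mu^s$-almost all $t$. Let $x=(s,u)$ and $z=(s',u')$ be two such
points. There are $t$ arbitrarily close to $s$ for which $(t,u)$ and $(t,u')$ are both in $Y$.
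The path $x,\,(t,u),\,(t,u'),\,z$ consists of three legs along local leaves, each of length at most
$c\dist(x,z)$. This gives (a) and a H\"older estimate on a subset of full measure in $O$.
That subset is dense, and (b) follows.
\end{proof}

\begin{proposition}\label{criterion}
Let $\A$ and $\B$ be uniformly quasiconformal H\"older cocycles and let $C$ be an essentially bounded
intertwiner. If $C$ is $s$-invariant, then there is a set $Y$ of full measure such that
\begin{equation}\label{hol inv}
C(y)\,H^{\B,s}_{x,y}=H^{\A,s}_{x,y}\,C(x)\quad\text{for all }x,y\in Y\text{ with }y\in W^s(x).
\end{equation}
If $C$ is also $u$-invariant, then it agrees almost everywhere with a H\"older intertwiner.
\end{proposition}

\begin{proof}
If $x$ and $y$ have the same future, then $g(y)^{-1}g(x)=H^s_{x,y}$ for both cocycles. So there is an
invariant set $Y$ of full measure such that \eqref{hol inv} holds for points of $Y$ with the same
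future. We may assume that on $Y$ the intertwining equation holds, $C$ is bounded, and all orbits
avoid the boundary and are dense in forward time. Let $x,y\in Y$ and $y\in W^s(x)$. For a suitable
large $n$ the point $f^nx$ lies well inside a rectangle, and then $f^ny$ has the same future.
Now (H1) carries \eqref{hol inv} from $f^nx,f^ny$ back to $x,y$. The last assertion follows from
(H2) and Lemma \ref{legs}(b).
\end{proof}

If $C$ is a conjugacy with $C^{-1}$ essentially bounded, then its H\"older version is again a
conjugacy with H\"older inverse. Indeed, each of its values is a limit in norm of operators with
uniformly bounded inverses.

\section{Proof of Theorem \ref{bounded}}

Let $Q_\B\le K$ and $\kappa(x)=\|C(x)\|\cdot\|C(x)^{-1}\|$. Then
\begin{equation}\label{Qkappa}
Q_\A(x,n)\le K\kappa(x)\,\kappa(f^nx).
\end{equation}

\subsection{An estimate along the leaves}
The function $\log\kappa\circ f-\log\kappa$ is bounded. By the Birkhoff theorem
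$\frac1n\log\kappa(f^nx)$ converges almost everywhere as $n\to\pm\infty$, and by recurrence the
limit is zero. Thus $L(x)=\sup_{n\in\Z}Q_\A(x,n)e^{-\e|n|}$ is finite almost everywhere.

We choose $M$ so that $\Omega=\{\|C\|\le M,\;\|C^{-1}\|\le M\}$ has measure greater than $1/2$.
Let $Y$ be an invariant set of full measure on which the equations above hold, and whose points
visit $\Omega$ with frequency $\mu(\Omega)$ in both directions of time. Let $x,y\in Y$ and
$y\in W^s_\loc(x)$. There is $n>0$ such that $f^nx,f^ny\in\Omega$, and the conjugacy equation gives
\begin{equation}\label{Cy}
C(y)=J_n\circ C(x)\circ(\B^n_x)^{-1}\circ C(f^nx)^{-1}\circ C(f^ny)\circ\B^n_y,
\end{equation}
where $J_n=(\A^n_y)^{-1}\A^n_x$. By Lemma \ref{distortion},
\begin{equation}\label{kappa}
\kappa(y)\le c(L)^2K^2M^4\,\kappa(x)\quad\text{if }L(x)\le L.
\end{equation}
The same holds on local unstable manifolds.

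\subsection{Subexponential distortion}
Let $\D_x(T)=\A_xT\A_x^{-1}$. This is a H\"older cocycle on $L(V)$, and testing on operators of rank
one shows that $\|\D^n_x\|=Q_\A(x,n)$. The sequence $a_n=\max_x\|\D^n_x\|$ is submultiplicative. So
$\chi=\lim\frac1n\log a_n\ge0$ exists and $a_n\ge e^{\chi n}$. We show that $\chi=0$.

We fix $L$, a symbol $a$, and a compact set $\Omega_0\subset Y\cap\Omega\cap[a]$ of positive measure on
which $L(x)\le L$. Let $\Omega^+$ be the set of points that share their future with a point of
$\Omega_0$, and let $\Omega^-$ be the set of those that share their past. By \eqref{kappa}, $\kappa$
is bounded on $Y\cap(\Omega^+\cup\Omega^-)$.

For any admissible word $w=w_0\dots w_N$ with $w_0=w_N=a$, the set
\begin{equation}\label{glue}
\Omega^-\cap[w]\cap f^{-N}\Omega^+
\end{equation}
has positive measure. Indeed, $f^N[w]\cap\Omega^+$ is given by a condition on the past and a condition
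on the future, each of positive measure, so it has positive measure. Its preimage
$[w]\cap f^{-N}\Omega^+$ is given by a condition on the future, and we apply the product structure
again. By \eqref{Qkappa}, the set \eqref{glue} contains a point $x'$ with $Q_\A(x',N)\le K_1$, where
$K_1$ does not depend on $w$.

Now we fix $\delta>0$, take a large $n$, and set $m=\lceil\delta n\rceil$. Let $z$ satisfy
$\|\D^n_z\|=a_n$, and take the word in positions $-m,\dots,n+m$ of an itinerary of $z$. By mixing, we
can add a fixed number $k$ of symbols on each side to obtain a word $w$ that begins and ends with
$a$. For the corresponding point $x'$ we put $x=f^{m+k}x'$. Then
\begin{equation}\label{upper}
\|\D^n_x\|\le K_1\,a_1^{2(m+k)}.
\end{equation}
On the other hand, $\dist(f^ix,f^iz)\le c\,e^{-\la\delta n}$ for $0\le i<n$, and
$a_i\le c_\delta\,e^{(\chi+\e\delta)i}$ for all $i$. Telescoping, we obtain
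$$
\|\D^n_x-\D^n_z\|\le\sum_{i=0}^{n-1}a_{n-i-1}\,\|\D_{f^ix}-\D_{f^iz}\|\,a_i
\le c\,c_\delta^2\,n\,e^{(\chi+\e\delta-2\e\delta)n}\le a_n/2
$$
for large $n$. Hence $\|\D^n_x\|\ge e^{\chi n}/2$, and \eqref{upper} gives $\chi\le2\delta\log a_1$.
Since $\delta$ is arbitrary, $\chi=0$.

\subsection{Conclusion}
It follows that $L(x)$ is bounded on $X$. By \eqref{kappa} and Lemma \ref{legs}(a), $\kappa$ is
essentially bounded. Then $Q_\A$ is bounded by \eqref{Qkappa}, continuity, and full support.

If $\B$ is bounded or H\"older, then $\|(\B^n_x)^{-1}\|\cdot\|\B^n_y\|\le c$ for $y\in W^s_\loc(x)$ and
$n\ge0$. In the second case this follows from Lemma \ref{distortion}. Thus \eqref{Cy} gives
$\|C(y)\|\le c\|C(x)\|$ and $\|C(y)^{-1}\|\le c\|C(x)^{-1}\|$. The same holds on unstable leaves, and
Lemma \ref{legs}(a) completes the proof. \QED

\section{Proof of Theorem \ref{banach}}

\subsection{The martingale of an intertwiner}\label{martingale}
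Let $\A$ and $\B$ be uniformly quasiconformal H\"older cocycles and let $C$ be an essentially bounded
intertwiner from $\B$ to $\A$. We use the notation \eqref{gauge}. For $n\ge0$ let $\F_n$ be the
$\sigma$-algebra generated by the symbols $x_i$ with $i\ge-n$, and let $\mu^n_x$ be its conditional
measures. We set
$$
M_n(x)v=\int\tilde C(y)v\,d\mu^n_x(y),\qquad\Delta_n=M_{n+1}-M_n,\qquad D=\Delta_0.
$$
For each $v$, $M_nv$ is the martingale of conditional expectations of the bounded function
$\tilde Cv$. Such martingales converge almost everywhere in any Banach space. Since $V$ is separable
and the $M_n$ are uniformly bounded, for almost every $x$ we have
\begin{equation}\label{expansion}
\tilde C(x)v=M_0(x)v+\sum_{n\ge0}\Delta_n(x)v\quad\text{for all }v\in V.
\end{equation}

In the equation $\tilde C(x)=(\tilde\A^{-n}_x)^{-1}\,\tilde C(f^{-n}x)\,\tilde\B^{-n}_x$ the two outer
factors are $\F_n$-measurable. As $\mu$ is invariant, the conditional expectation of
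$\tilde C\circ f^{-n}$ on $\F_{n+k}$ is $M_k\circ f^{-n}$. Taking $k=0$ and $k=1$ and subtracting, we
obtain the basic identity
\begin{equation}\label{basic}
\tilde\A^{-n}_x\circ\Delta_n(x)=D(f^{-n}x)\circ\tilde\B^{-n}_x,\qquad n\ge0.
\end{equation}

\subsection{Proof of the theorem}
Let $C$ be a conjugacy from $\B$ to a H\"older cocycle $\A$. By Theorem \ref{bounded}, $\A$ is
uniformly quasiconformal and $C^{\pm1}$ are essentially bounded. In particular,
$\|\tilde\A^{-n}_x\|\le c\|\B^{-n}_x\|$. By \eqref{expansion}, $\Delta_n(x)\to0$ strongly. So
\eqref{basic} shows that for each $\ell\in V^*$ the field $\xi(x)=\ell\circ D(x)\circ g_\B(x)$ satisfies
\eqref{fade} as $n\to-\infty$. By weak recurrence it vanishes. Using countably many $\ell$ that
separate points, we conclude that $D=0$. Then all $\Delta_n$ vanish and $\tilde C=M_0$, that is, $C$ is
$s$-invariant. The same argument for $f^{-1}$ gives $u$-invariance, and Proposition \ref{criterion}
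applies. \QED

\begin{lemma}\label{recurrent}
Suppose that every sequence of operators of the form $\B^n_x/\|\B^n_x\|$ has a subsequence that
converges strongly to an invertible operator. Then $\B$ is weakly recurrent.
\end{lemma}

\begin{proof}
Let $\xi$ satisfy \eqref{fade} in one direction of time, and let $\{v_i\}$ be dense in $V$. We apply
Poincar\'e recurrence to the map $x\mapsto(\|\xi(x)\|,\xi(x)v_1,\xi(x)v_2,\dots)$. For almost every
$x$ it gives times $n_j$, tending to infinity in that direction, such that $\xi(f^{n_j}x)$ is bounded
and converges weak$^*$ to $\xi(x)$. We may assume that $\B^{n_j}_x/\|\B^{n_j}_x\|$ converges strongly
to an invertible $T$. Then \eqref{fade} gives $\xi(x)\circ T=0$, and so $\xi(x)=0$.
\end{proof}

\section{Proofs of Theorems \ref{splitting}, \ref{classification}, and \ref{dichotomy}}

In this section $V$ is a Hilbert space. An intertwiner $T$ between bounded cocycles is essentially
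bounded, by ergodicity and the inequality $\|T(f^nx)\|\le c\|T(x)\|$.

\subsection{The measurable splitting}\label{measurable splitting}
Let $\B$ be a bounded measurable cocycle. We view the averages $\frac1N\sum_{n<N}(\B^n_x)^*\B^n_x$ as
decomposable operators on $L^2(X,\mu;V)$ and take a limit point in the weak operator topology.
This gives a measurable field of positive operators with
\begin{equation}\label{G}
c^{-1}\le G(x)\le c\quad\text{and}\quad\B_x^*\,G(fx)\,\B_x=G(x).
\end{equation}
So $\B$ preserves the inner products $\langle G(x)\,\cdot\,,\cdot\rangle$, and $G^{1/2}$ conjugates $\B$
to a measurable unitary cocycle.

\begin{lemma}\label{meas}
There is a unique invariant splitting $V=\SS(x)\oplus\LL(x)$ with measurable projections such that
$\B|\SS$ is singular and $\B|\LL$ is absolutely continuous. It is orthogonal with respect to $G$,
and it is respected by all intertwiners between bounded cocycles.
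\end{lemma}

\begin{proof}
We may assume that $\B$ is unitary. The adjoint and the polar part of an intertwiner between unitary
cocycles are again intertwiners. We take a maximal family of nonzero partially isometric intertwiners
$T_j$ from $\B$ to $\RR$ whose initial spaces are mutually orthogonal. It is at most countable. Let
$\LL$ be the sum of the initial spaces and let $\SS=\LL^\perp$. Then $\oplus_jT_j$ embeds $\B|\LL$
isometrically in $\RR^\infty$, and $\B|\SS$ is singular by maximality.

By definition, there is no nonzero intertwiner from a singular cocycle to an absolutely continuous
one. Taking adjoints, we see that there is none in the opposite direction. Hence intertwiners respect
any splittings of this kind. Applied to the identity, this gives uniqueness.
\end{proof}

The intertwiners from $\RR$ to itself form the group measure space algebra of $(X,\mu,f)$. Since $f$
is ergodic and $\mu$ has no atoms, this algebra is a factor of type II$_1$, with trace
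$T\mapsto\int\langle T(x)e_0,e_0\rangle d\mu$. The intertwiners from $\RR^\infty$ to itself form its
tensor product with $L(\ell^2(\N))$, and \eqref{dim} is the trace of $\Pi$ in this factor. By the theorem
of Murray and von Neumann, two projections in a semifinite factor with separable predual are
equivalent if and only if they have the same trace \cite[Chapter V]{T}. Together with polar
decomposition this gives the following.

\begin{lemma}\label{MvN}
The dimension is well defined, and two absolutely continuous cocycles are measurably cohomologous if
and only if their dimensions are equal.
\end{lemma}

\subsection{Square summable coefficients}
The martingale will give coefficients that are square summable in one direction of time only, and
with no uniform bound. The next lemma converts them into intertwiners.

\begin{lemma}\label{kato}
Let $\B$ be a bounded measurable cocycle and let $\xi:X\to V$ be bounded and measurable. Suppose that
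for almost every $x$ there is a dense set of $v\in V$ such that
\begin{equation}\label{l2}
\sum_{n\ge0}|\langle\B^n_xv,\,\xi(f^nx)\rangle|^2<\infty.
\end{equation}
Then $\xi(x)\perp\SS(x)$. The same is true if the sum is taken over $n\le0$.

Suppose in addition that $\B$ is unitary, $\xi$ is not zero, and both depend only on the future. Then
there is a nonzero measurable $\zeta:X\to V$, depending only on the future, such that
\begin{equation}\label{bessel}
\sum_{n\in\Z}|\langle\B^n_xv,\,\zeta(f^nx)\rangle|^2\le\|v\|^2\quad\text{for all }v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Conjugating by $G^{1/2}$ and replacing $\xi$ by $G^{-1/2}\xi$, we may assume that $\B$ is unitary.
For an operator field $T$ let $\alpha(T)(x)=\B_x^*\,T(fx)\,\B_x$. We set
$$
\Xi=\langle\,\cdot\,,\xi\rangle\,\xi,\qquad T_N=\sum_{0\le n<N}\alpha^n(\Xi),\qquad Z_N=T_N(\Id+T_N)^{-1}.
$$
We have $T_N\le T_{N+1}$ and $\alpha(T_N)\le T_{N+1}$. The function $t/(1+t)$ is operator monotone, so
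the same inequalities hold for $Z_N$. Hence $Z_N$ increases strongly to a field $Z$ with
$0\le\alpha(Z)\le Z\le\Id$. Since $Z_N\le T_N$,
$$
\langle\alpha^k(Z)(x)v,v\rangle\le\sum_{n\ge k}|\langle\B^n_xv,\xi(f^nx)\rangle|^2 .
$$
By \eqref{l2} and density, $\alpha^k(Z)\to0$ strongly as $k\to+\infty$. Let $K=(Z-\alpha(Z))^{1/2}$.
The following sums telescope:
\begin{equation}\label{telescope}
\sum_{n\ge0}\alpha^n(K^2)=Z,\qquad\sum_{n\in\Z}\alpha^n(K^2)\le\Id.
\end{equation}
Thus for each unit vector $e$ the field $\zeta=Ke$ satisfies \eqref{bessel}. This means that
$$
v\mapsto\big(\langle\B^n_xv,\zeta(f^nx)\rangle\big)_{n\in\Z}
$$
is an intertwiner from $\B$ to $\RR$, and so it vanishes on $\SS(x)$. Letting $e$ run through a basis,
we obtain $K(f^nx)\B^n_xv=0$ for all $v\in\SS(x)$ and all $n$. By \eqref{telescope}, $Z(x)v=0$. Since
$Z\ge Z_1=\Xi/(1+\|\xi\|^2)$, it follows that $v\perp\xi(x)$. For sums over $n\le0$ we use $\alpha^{-1}$
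in place of $\alpha$.

Under the additional assumptions, $Z$ and $K$ depend only on the future. Also $Z\ne0$, so $K\ne0$ by
\eqref{telescope}, and we take $e$ with $Ke\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{splitting}}
Let $\SS\oplus\LL$ be the splitting for $\B$ given by Lemma~\ref{meas}, and let $P$ be the projection
onto $\SS$ along $\LL$. The splitting for $\tilde\B$ is $\tilde\SS\oplus\tilde\LL$, where
$\tilde\SS=g_\B\SS$ and $\tilde\LL=g_\B\LL$. We claim that for any bounded H\"older cocycle $\A$ and any
intertwiner $C$ from $\B$ to $\A$, in the notation of Section \ref{martingale},
\begin{equation}\label{key}
\tilde C(x)=M_0(x)\quad\text{on }\tilde\SS(x).
\end{equation}

For a fixed $v$ the martingale differences $\Delta_nv$ are orthogonal in $L^2(X,\mu;V)$. Hence
$\sum_n\|\Delta_n(x)v\|^2<\infty$ almost everywhere. As $\tilde\A$ is bounded, \eqref{basic} shows that
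$$
\sum_{n\ge0}\|D(f^{-n}x)\,\tilde\B^{-n}_xv\|^2<\infty
$$
for almost every $x$ and all $v$ in a countable dense set. We apply Lemma \ref{kato} to $\tilde\B$ and
$\xi(x)=D(x)^*e$, with $e$ running through a basis. It follows that $D(x)$ vanishes on $\tilde\SS(x)$.
By \eqref{basic} and invariance of $\tilde\SS$, so do all $\Delta_n(x)$. Now \eqref{key} follows from
\eqref{expansion}.

\vskip.1cm
Next we show that $\tilde\SS$ depends only on the future. The dual cocycle $\B'_x=(\B_x^*)^{-1}$ is
bounded and H\"older, and $g_{\B'}=(g_\B^*)^{-1}$. By \eqref{G}, $G$ is a conjugacy from $\B$ to $\B'$.
We apply \eqref{key} to the intertwiner
$$
C=G(\Id-P)=(\Id-P)^*\,G\,(\Id-P).
$$
For this choice, $\tilde C=(g_\B^*)^{-1}C\,g_\B^{-1}$ is a field of nonnegative operators with kernel
$\tilde\SS$. By \eqref{key}, $\tilde\SS(x)\subset\ker M_0(x)$. Conversely, the orthogonal projection
$\Pi(x)$ onto $\ker M_0(x)$ is $\F_0$-measurable. So the nonnegative field $\Pi\tilde C\Pi$ has
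conditional expectation $\Pi M_0\Pi=0$, and hence it vanishes. Thus $\ker M_0(x)\subset\tilde\SS(x)$.
We conclude that $\tilde\SS=\ker M_0$, which is a function of the future.

The same is true for the singular field $\tilde\SS'$ of $\tilde\B'$. By Lemma \ref{meas}, the singular
field of $\B'$ is $G\SS=\LL^\perp$. Hence $\tilde\SS'=(g_\B^*)^{-1}\LL^\perp=\tilde\LL^\perp$, and so
$\tilde\LL$ is also a function of the future. Therefore $\tilde P$ is a function of the future, that
is, $P$ is $s$-invariant.

Now let $C$ be any intertwiner from $\B$ to $\A$. By \eqref{key},
$\widetilde{CP}=\tilde C\tilde P=M_0\tilde P$, so $CP$ is $s$-invariant as well. The same argument for
$f^{-1}$ shows that $P$ and $CP$ are $u$-invariant. By Proposition \ref{criterion}, both agree almost
everywhere with H\"older intertwiners. The H\"older version of $P$ is a projection at every point, by
continuity. The remaining assertions are contained in Lemma \ref{meas}. \QED

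\subsection{Proof of Theorem \ref{classification}}
Let $C$ be a conjugacy. By Theorem \ref{splitting}, applied to $C$ and to $C^{-1}$, it restricts to a
conjugacy of the singular parts which is H\"older together with its inverse. It also restricts to a
conjugacy of the absolutely continuous parts, so their dimensions are equal by Lemma \ref{MvN}.
Conversely, if the dimensions are equal, then Lemma \ref{MvN} gives a conjugacy of the absolutely
continuous parts. We take its direct sum with the given conjugacy of the singular parts. \QED

\subsection{Constant cocycles}\label{constant sec}
Let $\B_x=U$ be a constant unitary operator. An intertwiner $T$ from $\B$ to $\RR$ defines a bounded
operator $v\mapsto T(\cdot)v$ from $V$ to $L^2(X,\mu;\ell^2(\Z))$. It intertwines $U$ with the unitary
operator $h\mapsto R\,h\circ f^{-1}$. The latter has Lebesgue spectrum, since the images of
$L^2(X,\mu)\otimes e_0$ under its powers form an orthogonal decomposition of the space. Hence $T$
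vanishes on the singular spectral subspace of $U$.

Let $m$ be the multiplicity function of the absolutely continuous part of $U$. This part is
multiplication by $z$ on $\bigoplus_{j\ge1}L^2(\{m\ge j\})$. The Fourier transform identifies it with
the restriction of $\RR^\infty$ to a constant subspace, for which \eqref{dim} equals $\int m$.

\subsection{Proof of Theorem \ref{dichotomy}}
Suppose that $\B$ is singular, so that $P=\Id$. A H\"older cocycle measurably cohomologous to $\B$ is
bounded by Theorem \ref{bounded}, and then the conjugacy is H\"older by Theorem \ref{splitting}. So (i)
implies (ii), and clearly (ii) implies (iii) and (iv). Also, the conjugacy $G$ from $\B$ to $\B'$ is
H\"older in this case. Since $G$ is bounded below, $G^{1/2}$ is H\"older, and it conjugates $\B$ to a
unitary cocycle.

From now on we assume that $\B$ is not singular.

\vskip.1cm
\noindent{\bf Failure of (iii).}
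Let $T\ne0$ be an intertwiner from $\B$ to $\RR$. With $\Lambda_F$ as in \eqref{Lambda}, we set
$$
C=\Id+G^{-1}T^*\Lambda_FT.
$$
This is an intertwiner from $\B$ to itself, and it is invertible since $GC\ge G$. For $u,v\in V$,
$$
\langle C(x)v,u\rangle-\langle v,u\rangle=\sum_n\mathbf 1_F(f^nx)\,t_n(x),\qquad
t_n=(Tv)_n\,\overline{(TG^{-1}u)_n},
$$
and $\sum_n|t_n(x)|<\infty$. Since $(T(x)v)_n=(T(f^nx)\B^n_xv)_0$, we can choose $u$ and $v$ so that
$t_0$ is not zero almost everywhere. Then there are $b>0$, $N\in\N$, and a set $E$ of positive measure
such that
$$
|t_0|\ge4b\;\text{ and }\sum_{|n|>N}|t_n|\le b\;\text{ on }E,\qquad f^nE\cap E=\emptyset\;\text{ for }0<|n|\le N.
$$
For $F\subset E$, the modulus of the sum above is at least $3b$ on $F$ and at most $b$ on
$E\setminus F$. We take a point $x_*$ in the support of $\mu|E$. As $\mu$ has no atoms, there are
disjoint annuli shrinking to $x_*$, each meeting $E$ in positive measure. Let $F$ be the part of $E$
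in every second annulus. Then $\langle C(x)v,u\rangle$ does not agree almost everywhere with a
continuous function.

\vskip.1cm
\noindent{\bf Failure of (iv).}
The dimension of the vector space $\LL(x)$ is locally constant and invariant, hence constant. It is
infinite, since a bounded cocycle with finite-dimensional fibers is singular by the argument of
Lemma \ref{recurrent}. By Kuiper's theorem \cite{Ku} the group $GL(\ell^2)$ is contractible, so there
is a norm continuous family of isomorphisms $\Phi(x):\ell^2\to\LL(x)$. We can make it H\"older by
approximating it uniformly with a Lipschitz map to $L(\ell^2,V)$ and composing with $\Id-P(x)$.

Let $t\in(0,\infty]$ be the dimension of the cocycle $\B|\LL$, and let $p=f^kp$. We choose a unitary
operator $U_1$ on $\ell^2$ with absolutely continuous spectrum and $\int m=t$, whose spectrum is an arc
of normalized length less than $1/k$. This is possible by taking the multiplicity large. Let $U_2$ be a
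unimodular multiple of $U_1$ such that $U_1^k$ and $U_2^k$ have different spectra. The cocycles
$$
\A^{(i)}_x=\B_xP(x)+\Phi(fx)\,U_i\,\Phi(x)^{-1}(\Id-P(x)),\qquad i=1,2,
$$
are bounded and H\"older, and both have the splitting $\SS\oplus\LL$. By Section \ref{constant sec} and
Theorem \ref{classification}, both are measurably cohomologous to $\B$. A continuous conjugacy between
them would preserve $\LL$ almost everywhere, hence everywhere, and at $p$ it would make $U_1^k$ and
$U_2^k$ similar. So at least one of the two is not continuously cohomologous to $\B$. \QED

\section{Proof of Theorem \ref{periodic}}

By Theorem \ref{dichotomy}, we have to show that $\B$ is not singular if and only if
$\mathcal P_p(u,v)<\infty$ for some $p$ and some $u,v$ with $\langle u,v\rangle\ne0$. We use the partition
of $X$ by the zero symbol. All holonomies are now unitary. By the Gibbs property \cite{Bo}, for any
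word $w=w_0\dots w_n$, any $x\in[w]$, and any set $F\subset[w_n]$ determined by the future,
\begin{equation}\label{gibbs}
\mu[w]\asymp e^{S_n\varphi(x)}\quad\text{and}\quad\mu([w]\cap f^{-n}F)\asymp\mu[w]\,\mu(F),
\end{equation}
where $\asymp$ means equality up to a uniformly bounded factor.

\subsection{Three forms of the series}
We fix $p$, put $a=p_0$, and write $H^\pm=H^\pm_p$. A {\em loop} of length $n\ge1$ is an admissible word
$w=w_0\dots w_n$ with $w_0=w_n=a$. Let $z=z_w$ be the point of $[w]$ such that $z$ has the past of $p$
and $f^nz$ has the future of $p$. We define
$$
\rho(w)=H^s_{f^nz,\,p}\,\B^n_z\,H^u_{p,\,z}\qquad\text{and}\qquad
b_n(x)=\langle\B^n_xH^+(x)u,\,H^-(f^nx)v\rangle,
$$
where $b_n$ is taken to be zero outside $[a]\cap f^{-n}[a]$.

\begin{lemma}\label{three}
The following three series converge or diverge together:
$$
\mathcal P_p(u,v),\qquad\sum_{n\ge1}\int|b_n|^2d\mu,\qquad
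\sum_{w\text{ a loop}}\mu[w]\,|\langle\rho(w)u,v\rangle|^2.
$$
\end{lemma}

\begin{proof}
Let $x\in[w]$ and $y=[p,x]$. Then $[f^ny,p]=f^nz$, and (H1) gives
$$
\B^n_xH^+(x)=H^s_{f^ny,\,f^nx}\,H^u_{f^nz,\,f^ny}\,\B^n_z\,H^u_{p,\,z}
=H^s_{f^ny,\,f^nx}\,H^-(f^ny)\,\rho(w).
$$
The points $x'=f^nx$ and $y'=f^ny$ agree in all positions $i\ge-n$. By (H2), $H^s_{y',x'}$ and
$H^s_{[y',p],[x',p]}$ are exponentially close to $\Id$. The operators $H^u_{[x',p],x'}$ and
$H^u_{[y',p],y'}$ are exponentially close to the terms of index $-\lfloor n/2\rfloor$ in their defining
limits. These two terms are products of at most $n$ unitary factors, and corresponding factors differ
by at most $c\,e^{-\e n}$. Hence $H^-(x')$ and $H^-(y')$ are exponentially close, and there is
$\theta<1$ such that
$$
|b_n(x)-\langle\rho(w)u,v\rangle|\le c\,\theta^n\|u\|\,\|v\|\quad\text{for all }x\in[w].
$$
Each $[w]$ contains exactly one point $q=f^nq$, and the cylinders of the loops of a given length are
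disjoint. So the lemma follows from \eqref{gibbs} and $\sum\theta^{2n}<\infty$.
\end{proof}

\subsection{Convergence implies non-singularity}
Suppose that $\mathcal P_p(u,v)<\infty$ and $\langle u,v\rangle\ne0$. Let $\eta=H^+u$ and $\xi=H^-v$ on
$[a]$, both extended by zero. By Lemma~\ref{three}, for almost every $x$,
$$
\sum_{n\ge0}|\langle\B^n_x\eta(x),\xi(f^nx)\rangle|^2<\infty.
$$
Let $\mathcal E(x)$ be the closed span of the vectors $(\B^k_x)^{-1}\eta(f^kx)$, $k\in\Z$. This is an
invariant field. Let $\xi'(x)$ be the orthogonal projection of $\xi(x)$ to it. Then \eqref{l2} holds for
$\xi'$ and each of the spanning vectors, since up to finitely many terms it is the sum above at the
point $f^kx$. It holds trivially on $\mathcal E(x)^\perp$. By Lemma \ref{kato}, $\xi'\perp\SS$.

If $\B$ were singular, we would have $\xi'=0$, and so
$\langle\eta,\xi\rangle=\langle\eta,\xi'\rangle=0$ almost everywhere. But by (H2),
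$\langle\eta(x),\xi(x)\rangle$ tends to $\langle u,v\rangle\ne0$ as $x\to p$. Thus $\B$ is not singular.

\subsection{Non-singularity implies convergence}
Suppose that $\LL\ne0$. The cocycle $\tilde\B$ is unitary. By the proof of Theorem \ref{splitting} and
\eqref{hol inv}, $\tilde P$ depends only on the future. We choose $e\in V$ so that
$\xi(x)=(\Id-\tilde P(x))e$ is not zero almost everywhere.

We claim that $\tilde\B$ and $\xi$ satisfy \eqref{l2}. Let $J$ be a partially isometric intertwiner from
$\tilde\B$ to $\RR^\infty$ with initial space $\tilde\LL$. The vectors $J(x)^*e_{j,k}$ span a dense
subspace of $\tilde\LL(x)$, and by invariance of $\mu$,
$$
\sum_n\int|\langle\tilde\B^n_xJ(x)^*e_{j,k},\,\xi(f^nx)\rangle|^2d\mu
=\sum_n\int|\langle e_{j,k-n},J\xi\rangle|^2d\mu\le\|e\|^2.
$$
For vectors in $\tilde\SS(x)$ all terms of \eqref{l2} vanish. This proves the claim.

By Lemma \ref{kato}, there is a nonzero function $\zeta$ of the future which satisfies \eqref{bessel}
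for $\tilde\B$. We choose a symbol $a$ such that $\zeta\ne0$ on a subset of $[a]$ of positive measure,
and a point $o\in[a]$ with the reference past of $a$. For $u_0\in V$ and $x\in[a]$ we apply
\eqref{bessel} to the vector $H^u_{o,\,r(x)}u_0$ and integrate over $x$. All terms depend only on the
future of $x$. For a loop $w$ of length $n$ and a future $y$ starting with $a$, let $wy$ denote the
future $w_0\dots w_{n-1}y$. Using \eqref{gibbs}, we obtain
$$
\int_{[a]}\;\sum_{w\text{ a loop}}\mu[w]\,
\big|\langle\tilde\B^n_{wy}\,H^u_{o,\,r(wy)}u_0,\;\zeta(y)\rangle\big|^2\,d\mu(y)<\infty.
$$
Hence there is $y$ such that $\zeta(y)\ne0$ and the sum is finite for all $u_0$ in a countable dense
subset of $V$.

Let $p=r(y)$. Then $r(wy)=z_w$, $\;\tilde\B^n_{wy}=H^s_{f^nz_w,\,p}\,\B^n_{z_w}$, and
$H^u_{o,z_w}=H^u_{p,z_w}H^u_{o,p}$. Therefore the sum equals
$$
\sum_w\mu[w]\,|\langle\rho(w)u,v\rangle|^2,\quad\text{where }u=H^u_{o,p}u_0\text{ and }v=\zeta(y).
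$$
By density we can choose $u_0$ so that $\langle u,v\rangle\ne0$. By Lemma \ref{three},
$\mathcal P_p(u,v)<\infty$. \QED

\section{Proofs of Corollaries \ref{constant} and \ref{walk}}

\subsection{Proof of Corollary \ref{constant}}
The splitting and the dimension were computed in Section \ref{constant sec}. The last assertion follows
from Theorem \ref{dichotomy}. \QED

\subsection{Proof of Corollary \ref{walk}}
Let $\psi^n_x\in\Gamma$ be the cocycle generated by $\psi$, and let $1$ be the identity of $\Gamma$.
Suppose that the extension is conservative. Then for any $E\subset X$ and almost every $x\in E$ there
are infinitely many $n$ of each sign with $f^nx\in E$ and $\psi^n_x=1$. Hence the times $n_j$ in the
proof of Lemma \ref{recurrent} can be chosen so that $\B^{n_j}_x=\Id$. Thus $\B$ is weakly recurrent,
and it is rigid by Theorem \ref{banach}.

Otherwise the extension has a wandering set of positive measure. Since it commutes with right
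translations, we can take this set of the form $E\times\{1\}$. Then for almost every $x$ the elements
$\psi^n_x$ with $f^nx\in E$ are pairwise distinct. So
$$
(T(x)v)_n=\mathbf 1_E(f^nx)\,v\big((\psi^n_x)^{-1}\big)
$$
defines a nonzero intertwiner from $\B$ to $\RR$, and $\B$ is not rigid by Theorem \ref{dichotomy}.

The extension is conservative exactly when almost every point of $X\times\{1\}$ returns to this set,
because the first return map then preserves a finite measure. So the statement about $\Z^d$ is
P\'olya's theorem. \QED

\end{document}
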